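\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Critical Current and Creep Barriers at the Onset of the Peak Effect in Twinned Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rise of the critical current $J_c$ below the melting point of the flux lattice in twinned crystals has been attributed to rare, strongly pinned segments of the vortices trapped on the twins. We determine the asymptotic form of $J_c$ in this model exactly. For a stiff lattice we prove that $J_c\propto(c_{66}/c_{66}^*)^{-5/4}\exp[-\frac83(c_{66}/c_{66}^*)^{3/2}]$, with the amplitude and the scale $c_{66}^*$ given explicitly by two derivatives of the disorder correlator. The segments that carry the current are barely bistable, and we obtain the universal distribution of their barriers. Combined with the Arrhenius law, it gives the current dependence of the creep barrier, which grows as $\ln^2(J_c/J)$ well below $J_c$.
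\end{abstract}

\maketitle

The critical current density $J_c$ of a type-II superconductor often passes through a maximum shortly before the vortex lattice disappears. Pippard \cite{pippard} and Larkin and Ovchinnikov \cite{lo} traced this peak effect to the loss of rigidity of the lattice. In twinned YBCO the maximum lies just below the melting line and is most pronounced when the vortices move along the twin planes \cite{kwok}. Larkin, Marchetti and Vinokur (LMV) \cite{lmv} explained this by following one vortex on a twin, held in an elastic cage by its neighbors. Adapting Coppersmith's treatment of rare regions in charge density waves \cite{coppersmith}, they estimated the density of segments on which disorder overcomes the cage and found $\ln J_c\sim-(c_{66}/c_{66}^*)^{3/2}$, where $c_{66}$ is the shear modulus. Their argument is dimensional. It fixes neither the coefficient in the exponent nor the prefactor, and it leaves the current dependence of the creep barrier as an unknown function.

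Two later developments bear on this problem. The first is the quantitative theory of strong pinning, which gives the force and the creep barriers produced by a specified defect \cite{labusch,bgk,creep} and has been extended to rare pairs of weak defects \cite{pairs}. Near the Labusch threshold for bistability it reduces to a quartic potential for one coordinate. It does not supply the statistics of the pinning centers that dense disorder generates by itself. The second is the work of Fyodorov, Le Doussal, Rosso and Texier \cite{flrt}, who used the Kac--Rice formula to count the equilibria of a line in a cage. For a stiff cage they found that the growth rate of the mean count is a Lifshitz tail, whose prefactor was computed by Saykin. They also bounded the depinning force of an uncaged line from above. A count does not say which state is occupied or how far the line jumps, and to our knowledge the pinning force of the caged line has not been determined.

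In this paper we first calculate this force in the rare-region regime, with a relative error that tends to zero, and prove the result uniformly in the length of the line. We use the counting method of Ref.~\cite{flrt}, but weight every unstable equilibrium by the distance between the stable states on its two sides. The quartic potential of strong pinning theory then emerges with random coefficients whose law we find. In the second part of the paper we use this law to obtain the distribution of barriers and the creep function left open by LMV.

We consider a vortex of length $\Lambda$ along the $z$ axis, with displacement $u(z)$ along the twin and energy
\begin{equation}
{\cal F}=\int_0^\Lambda dz\Big[\frac{\tilde\epsilon_1}{2}(\partial_zu)^2+\frac{c_{66}}{2}(u-w)^2+V(u,z)\Big].
\label{model}
\end{equation}
Here $\tilde\epsilon_1$ is the line tension and $w$ is the position of the cage. As in Ref.~\cite{lmv}, a geometrical factor is absorbed in $c_{66}$. The ends are held at $u=w$. The potential is Gaussian with zero mean and correlator $\langle V(u,z)V(u',z')\rangle=R(u-u')\delta(z-z')$, where $R$ is smooth and not constant. With $R_n=|R^{(n)}(0)|$, the scales of the problem are
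\begin{equation}
L^*=\sqrt{\frac{\tilde\epsilon_1}{c_{66}}},\quad r_p=\sqrt{\frac{R_4}{R_6}},\quad c_{66}^*=\Big(\frac{R_4^2}{\tilde\epsilon_1}\Big)^{1/3},\quad g=\Big(\frac{c_{66}^*}{c_{66}}\Big)^{3/2}.
\end{equation}
The length $r_p$ is of the order of the core size.

We show below that at each $w$ there is a rearmost equilibrium $u_-(z)$ and a foremost one $u_+(z)$. By the no-passing rule \cite{middleton}, $u_-$ is the state of a line dragged slowly forward at zero temperature. The pinning force per unit length is therefore defined by
\begin{equation}
f_\Lambda=\frac{c_{66}}{\Lambda}\int_0^\Lambda dz\,\langle w-u_-(z)\rangle ,
\end{equation}
and the critical current of the trapped vortex is $J_c=cf_\Lambda/\phi_0$. Our main result is that, as $g\to0$ with the shape of $R$ fixed,
\begin{equation}
f_\Lambda=\frac{9}{256}\sqrt{\frac{30}{\pi}}\;c_{66}\,r_p\,g^{3/2}\,e^{-8/(3g)}\,[1+o(1)],
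\label{main}
\end{equation}
uniformly in $\Lambda\ge12L^*/g$. In particular it holds when $\Lambda\to\infty$ is taken first.

To derive Eq.~(\ref{main}) we measure $z$ in units of $L^*$ and $u$ in units of $r_p$, and set $w=0$. Equilibria are the solutions of
\begin{equation}
-u''+u=F(u,z)
\label{eq}
\end{equation}
that vanish at both ends. The force has the correlator $\langle F(x,z)F(x',z')\rangle=g\Delta(x-x')\delta(z-z')$, with
\begin{equation}
\Delta(x)=\int\cos(kx)\,\mu(dk),\qquad\int k^2\mu(dk)=\int k^4\mu(dk)=1
\end{equation}
for a positive measure $\mu$. The letter $C$ denotes constants independent of $g$ and $\Lambda$. Since $-F(-x,z)$ has the same law as $F(x,z)$,
\begin{equation}
f_\Lambda=\frac{S(\Lambda)}{\Lambda},\qquad S(\Lambda)=\int_0^\Lambda\langle u_+\rangle\,dz=\frac12\int_0^\Lambda\langle u_+-u_-\rangle\,dz .
\end{equation}

The white noise in Eq.~(\ref{eq}) is unambiguous. Write $F=\partial_zB$, with $B$ continuous in $z$ and smooth in $x$, and read $F(u,z)$ as $\frac{d}{dz}B(u,z)-u'\partial_xB(u,z)$. Then Eq.~(\ref{eq}) is an ordinary differential system for $u$ and $u'+B(u,z)$. Its solutions do not blow up, because $B$ and $\partial_xB$ grow at most as $\sqrt{\ln|x|}$. They are continuously differentiable, and are determined smoothly by their value and slope at any one point.

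We use one symmetry repeatedly. Let $F^u(x,z)=F(u(z)+x,z)$ be the force seen from a path $u$. If $u$ is deterministic, or solves Eq.~(\ref{eq}) with prescribed initial value and slope, then $F^u$ has the same law as $F$. Indeed, $u(z)$ depends only on the disorder at smaller $z$. The integrals $\int_0^zF^u(x,z')dz'$ are thus continuous martingales with covariations $g\Delta(x-x')z$, and L\'evy's theorem applies. For a deterministic path $a$ with $a''=a$ this is the statistical tilt symmetry \cite{tilt}: adding the end values of $a$ to the boundary conditions shifts the set of solutions by $a$, in law, and preserves the law of the fields seen from them.

We begin by counting equilibria on a line of length $L$. Define the curvature $U(z)=-\partial_xF(0,z)$, a white noise of strength $g$, and let
\begin{equation}
D=\frac{y(L)}{\sinh L},\qquad -y''+y+Uy=0,\quad y(0)=0,\quad y'(0)=1 .
\end{equation}
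For any nonnegative functional $X$ of the force field,
\begin{equation}
\Big\langle\sum_{{\rm equilibria}\ u}X(F^u)\Big\rangle=\big\langle|D|\,X(F)\big\rangle .
\label{KR}
\end{equation}
This is a weighted form of the formula of Ref.~\cite{flrt}. To prove it, let $u_p$ be the solution with $u_p(0)=0$ and $u_p'(0)=p$. Then
\begin{equation}
u_p(z)=p\sinh z-\int_0^z\sinh(z-z')F^{u_p}(0,z')\,dz',
\label{shoot}
\end{equation}
and $\partial_pu_p(L)=D(F^{u_p})\sinh L$. For any probability density $\rho$, a change of variables gives
\[
\int db\,\rho(b)\sum_{p:\,u_p(L)=b}X(F^{u_p})=\int dp\,\rho(u_p(L))\,|\partial_pu_p(L)|\,X(F^{u_p}).
\]
By tilt symmetry the average of the sum on the left is independent of $b$. On the right we may replace $F^{u_p}$ by $F$ under the average. The integral of $\rho$ over $p$ then equals $1/\sinh L$, which proves Eq.~(\ref{KR}).

Two bounds follow. The ratio $\bar y=y/\sinh z$ obeys
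\[
\bar y(z)=1+\int_0^z\frac{\sinh(z-z')\sinh z'}{\sinh z}\,\bar y(z')U(z')\,dz' ,
\]
with a kernel not exceeding $1/2$. The Burkholder and Gronwall inequalities give, for every $r\ge2$,
\begin{equation}
\langle|D|^r\rangle^{1/r}\le2e^{C_rgL}.
\label{mom}
\end{equation}
Next, an equilibrium is recovered from its own field as $u=GF^u(0,\cdot)$, where $G$ is the Dirichlet Green function of $-\partial_z^2+1$. The noise $F(0,\cdot)$ is independent of $U$, since $\Delta'(0)=0$. Equation (\ref{KR}) and the Gaussian tail of $GF(0,\cdot)$ on each unit interval therefore give
\begin{equation}
\big\langle\#\{u:\max|u|>M\}\big\rangle\le C(1+L)\,e^{CgL}\,e^{-M^2/(Cg)} .
\label{far}
\end{equation}

Equation (\ref{KR}) also shows that, with probability one, the equilibria are finite in number and all have $D\ne0$. The integral in Eq.~(\ref{shoot}) has a law independent of $p$. It is therefore $o(|p|)$, together with its $z$ derivative, along some sequences $p\to\pm\infty$. Hence the signs of $D$ at successive zeros of $u_p(L)$ alternate, beginning and ending with plus. If $N_-$ equilibria have $D<0$, there are $2N_-+1$ in all.

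The same shooting argument gives an ordering property. Let $u_0$ be a solution on an interval, with end values at most $b_1$ and $b_2$. Let $u_1$ be a solution on a subinterval, with $u_1\le u_0$ at the ends of the subinterval. Then some solution with end values $b_1,b_2$ lies above both. To see this, shoot from the value $b_1$ at the left end. Call a slope high if the solution ends above $b_2$ and lies strictly above $u_0$ and $u_1$, except possibly at its starting point. Some large positive slopes are high and some negative ones are not. The high slopes form an open set, because distinct solutions cannot be tangent. At a boundary point of this set the solution lies weakly above $u_0$ and $u_1$ and ends at a value at least $b_2$. Suppose it ended above $b_2$. It would then differ from $u_0$, and so could not touch it after the starting point. Nor could it touch $u_1$, for it would then coincide with $u_1$, which is at most $u_0$ at the right end of the subinterval. The slope would be high, a contradiction. The solution therefore ends at $b_2$, as required. Applied to pairs of equilibria, this property and its mirror image show that $u_+$ and $u_-$ exist.

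We now reduce a line of arbitrary length to lines of length of order $1/g$. This step is needed because the mean count grows exponentially with $\Lambda$. Put $\ell=6/g$ and let $\Lambda\ge2\ell$. To a point $z$ attach the window of length $2\ell$ centered on $z$ or, if $z$ is within $\ell$ of an end of the line, the window of length $2\ell$ adjoining that end. Call an end of the window inner if it is not an end of the line. Let $u^{(m)}$ be the value at $z$ of the foremost solution in the window that equals $m$ at the inner ends and zero at the others. By tilt symmetry
\[
u^{(m)}=m\delta+Z_m,\qquad0\le\delta\le2e^{-\ell},
\]
where each $Z_m$ is distributed like $u^{(0)}$. By Eq.~(\ref{far}), $\langle Z_m^4\rangle\le C$.

Let $m_0=e^{3/g}$, and let $\hat m$ be the smallest of $m_0,2m_0,4m_0,\dots$ that bounds $|u_+|$ at the inner ends. The ordering property gives
\begin{equation}
u^{(-\hat m)}\le u_+(z)\le u^{(\hat m)} .
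\label{sand}
\end{equation}
Set $Q=\sup_z\langle u_+(z)^2\rangle$, which is finite by Eq.~(\ref{far}). Then $\langle\hat m^2\rangle\le m_0^2+8Q$, and Chebyshev's inequality gives $\sum_{n\ge1}P(\hat m=2^nm_0)^{1/2}\le3\sqrt Q/m_0$. By the Schwarz inequality,
\[
\langle|Z_{\pm\hat m}-Z_{\pm m_0}|^r\rangle\le C\sqrt Q/m_0,\qquad r=1,2 .
\]
Equation (\ref{sand}) now implies $Q\le C(1+\delta^2m_0^2+\delta^2Q+\sqrt Q/m_0)$, so $Q\le C$ for small $g$. Averaging Eq.~(\ref{sand}) then gives $\langle u_+(z)\rangle=\langle u^{(0)}\rangle+O(e^{-3/g})$. We integrate over $z$ and obtain
\begin{equation}
S(\Lambda)=S(2\ell)+(\Lambda-2\ell)\,\bar u+O(\Lambda e^{-3/g}),
\label{local}
\end{equation}
where $\bar u$ is the mean of $u_+$ at the midpoint of a line of length $2\ell$. The error is negligible because $3>8/3$. It thus suffices to prove Eq.~(\ref{main}) for the two lengths $2\ell$ and $3\ell$, since together they determine $\bar u$. From now on $gL$ is fixed.

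To express $S(L)$ through Eq.~(\ref{KR}), fix a large constant $M$ and consider the solutions of
\begin{equation}
-v''+v=F(v,z)-F(0,z),\qquad v(0)=v(L)=0,\qquad\max|v|\le2M .
\label{veq}
\end{equation}
They include $v=0$. If $D<0$, let $X(F)$ be the difference between the largest and smallest values of $\int v\,dz$, divided by the number of solutions with $D(F^v)<0$. Otherwise let $X=0$. Thus $0\le X\le4ML$.

For the field $F^u$, the functions $u+v$ are exactly the equilibria within $2M$ of $u$. If all equilibria obey $\max|u|\le M$, it follows that $\sum_uX(F^u)=\int(u_+-u_-)dz$. In general, the equilibria with $\max|u|\le M$ contribute at most $4ML$ to this sum in total. The two sides therefore differ by at most $CL\sum\max|u|$, summed over the equilibria with $\max|u|>M$. For large $M$, Eq.~(\ref{far}) gives
\begin{equation}
2S(L)=\langle|D|X\rangle+O(e^{-3/g}).
\label{SX}
\end{equation}

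We next identify the disorder configurations that contribute to Eq.~(\ref{SX}). We work with functions vanishing at the ends, with scalar product $(v,\zeta)=\int(v'\zeta'+v\zeta)dz$ and norm $\|v\|$. The curvature defines a Hilbert--Schmidt operator $K$ by $(v,K\zeta)=\int Uv\zeta\,dz$. We write its lowest eigenvalue as $-1-s$ and its positive normalized eigenvector as $\psi$. By Sturm's theorem, $D<0$ requires $s>0$.

Write $F=A+\partial_zA$, with $A(x,z)=\int_0^ze^{z'-z}F(x,z')dz'$. Call a field typical if
\begin{equation}
|\partial_x^jA|\le\varepsilon\equiv\sqrt g\,\ln(1/g)\quad(j\le6,\ |x|\le2M),\qquad|\Tr K^2-gL/4|\le g^{1/4}.
\label{typ}
\end{equation}
The first condition holds with probability tending to one by the Gaussian tail bound. So does the second, because $\Tr K^2$ has mean $g\int G(z,z)^2dz=gL/4+O(g)$ and variance $2g^2\iint G^4=O(g)$.

Let $\|h\|_\Delta$ be the Cameron--Martin norm of the covariance $\Delta(x-x')\delta(z-z')$, so that $\|h\|_\Delta^2/2g$ is the Gaussian action of a field $h$. It satisfies $\int\sup_x|\partial_x^jh|^2dz\le C_j\|h\|_\Delta^2$. With $U_h=-\partial_xh(0,z)$, it splits orthogonally as
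\begin{equation}
h=-U_h(z)\varphi(x)+h_\perp,\qquad\|h\|_\Delta^2=\int U_h^2\,dz+\|h_\perp\|_\Delta^2 ,
\label{split}
\end{equation}
where
\begin{equation}
\varphi(x)=-\Delta'(x)=\int k\sin(kx)\,\mu(dk)=x-\frac{x^3}{6}+\cdots .
\end{equation}

The Gaussian isoperimetric inequality \cite{borell} states that enlarging a set of probability at least $1/2$ by the ball $\|h\|_\Delta\le\varrho$ leaves out a probability at most $e^{-\varrho^2/2g}$. Call $F$ good if $F=F_t+h$ with $F_t$ typical and $\|h\|_\Delta^2\le16/3+2\eta$. The other fields have probability at most $e^{-(8/3+\eta)/g}$. By H\"older's inequality and Eq.~(\ref{mom}) with large $r$, they contribute $O(g^{10}e^{-8/(3g)})$ to Eq.~(\ref{SX}). This is true for each fixed $\eta>0$, so we may let $\eta\to0$ slowly with $g$. Below, $o(1)$ is uniform over good fields with $s>0$.

For such fields we use the sharp Sobolev inequality on the real line, $(\int v^4dz)^{1/2}\le(\sqrt3/4)\|v\|^2$. Equality holds only for multiples of translates of $\sech z$, and normalized near-maximizers are close in norm to maximizers \cite{lions}. Integration by parts shows that $F_t$ contributes $O(\varepsilon)$ to the operator norm of $K$. Hence
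\[
1-O(\varepsilon)\le-\int U_h\psi^2dz\le\Big(\int U_h^2dz\Big)^{1/2}\Big(\int\psi^4dz\Big)^{1/2}\le\frac{\sqrt3}{4}\sqrt{\frac{16}{3}+2\eta}.
\]
Both extremes tend to one, so every step is asymptotically an equality. Consequently $s=o(1)$ and, for some point $z_0$, $\psi$ tends in norm to $\psi_*=\sqrt{3/8}\,\sech(z-z_0)$. The distance from $z_0$ to the ends diverges, because $\psi$ vanishes there. Also $U_h$ tends in mean square to $-2\sech^2(z-z_0)$, which exhausts the norm in Eq.~(\ref{split}). We conclude that
\begin{equation}
F=2\sech^2(z-z_0)\,\varphi(x)+\tilde h+F_t,\qquad\|\tilde h\|_\Delta=o(1).
\label{opt}
\end{equation}
The profile in $z$ is the familiar optimal fluctuation of a band tail \cite{hl,dl}. The factor $\varphi(x)$ is the nonlinear force that accompanies it.

We can now evaluate the weight $D$. The Gelfand--Yaglom formula $D=\det(1+K)$ holds for smooth $U$. It extends by continuity to white noise in the regularized form \cite{simon}
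\begin{equation}
D=\exp\Big[\int G(z,z)U\,dz-\frac12\Tr K^2\Big]\,{\det}_3(1+K).
\label{det3}
\end{equation}
Here ${\det}_3(1+K)=\prod(1+\kappa)e^{-\kappa+\kappa^2/2}$, taken over the eigenvalues of $K$, is continuous in the norm $(\Tr|K|^3)^{1/3}$.

Let $K_*$ be the operator that belongs to $U=-2\sech^2(z-z_0)$ on the whole line. The equation $-v''+v=n(n+1)\sech^2z\,v$ has a decaying solution exactly for $n=1,2,\dots$. The eigenvalues of $K_*$ are therefore $\kappa_n=-2/[n(n+1)]$, so that $\Tr K_*=-2$ and $\prod_{n\ge2}(1+\kappa_n)=1/3$. By Eq.~(\ref{opt}), $K$ equals $K_*+K_t$ up to a term of Hilbert--Schmidt norm $o(1)$, where $K_t$ belongs to $F_t$. Since $K_t$ has operator norm $O(\varepsilon)$ and $\Tr K_t^2=gL/4+o(1)$, we have $\Tr|K_t|^3=o(1)$ and $\Tr K_tK_*=o(1)$. Thus $K\to K_*$ in the norm needed for ${\det}_3$, while $\Tr K^2=\Tr K_*^2+gL/4+o(1)$. Finally, $G(z,z)-1/2$ decays exponentially away from the ends, so $G(z,z)$ may be replaced by $1/2$ in Eq.~(\ref{det3}). Keeping the vanishing factor $-s$ of the determinant exact, we find
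\begin{equation}
D=-\frac{e^2}{3}\,s\,\exp\Big[\frac12\int U\,dz-\frac{gL}{8}\Big]\,[1+o(1)].
\label{D}
\end{equation}
The exponential is not close to one, but it is exactly the probability density that shifts $U$ by the constant $g/2$. We denote the shifted law by $P'$. Under $P'$ the noise $\partial_x^2F(0,\cdot)$ keeps its law and remains independent of $U$, because $\Delta'''(0)=0$.

The law of $s$ follows from the density of states of the operator $-\partial_z^2$ plus a white noise of strength $g'$. The number of levels per unit length below $E<0$ is known exactly \cite{halperin}, and for $|E|^{3/2}/g'\to\infty$ it is
\begin{equation}
n(E)=\frac{\sqrt{|E|}}{\pi}\exp\Big(-\frac{8|E|^{3/2}}{3g'}\Big)[1+o(1)].
\label{ids}
\end{equation}
By the variational principle, under $P'$ the event $s>s_1$ is the event that this operator has a Dirichlet level below $E$, with
\[
g'=\frac{g}{(1+s_1)^2},\qquad E=-1-\frac{g}{2(1+s_1)} .
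\]

Let $N_L$ be the number of such levels. Dirichlet bracketing gives $\langle N_L\rangle\le Ln(E)$. For the converse, cover a long line by intervals of length $L$ that overlap by $g^{-2/3}$. The IMS localization formula \cite{cfks} costs an energy $Cg^{4/3}$, so
\[
\langle N_L\rangle\ge(L-g^{-2/3})\,n(E-Cg^{4/3}).
\]
For $s_1=O(g)$ the two bounds agree to leading order. Moreover, $N_L$ counts the zeros of a solution that starts afresh at each zero, so $P(N_L\ge j)\le P(N_L\ge1)^j$. Hence $P(N_L\ge1)$ lies between $\langle N_L\rangle/(1+\langle N_L\rangle)$ and $\langle N_L\rangle$. Expanding the exponent in Eq.~(\ref{ids}), we obtain for fixed $\tau\ge0$
\begin{equation}
P'(s>s_0\tau)=\frac{L}{\pi}\,e^{-8/(3g)-2}\,e^{-\tau}\,[1+o(1)],\qquad s_0=\frac{3g}{16}.
\label{tail}
\end{equation}
The upper bound also gives $P'(s>s_0\tau)\le CLe^{-8/(3g)}e^{-\tau}$ for all $\tau\ge0$.

It remains to find all solutions of Eq.~(\ref{veq}) in the field (\ref{opt}). We first show that they are small. Multiply Eq.~(\ref{veq}) by $v$ and integrate. The contribution of $F_t$ is
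\[
\int\big\{(v-v')[A(v,z)-A(0,z)]-vv'\partial_xA(v,z)\big\}dz=O(\varepsilon)\|v\|^2 ,
\]
and that of $\tilde h$ is $o(1)\|v\|^2$. The integral representation of $\varphi$ shows that $\varphi(x)/x\le1-c_1\min(x^2,1)$ for some $c_1>0$. Therefore
\[
(v,(1+K_*)v)+2c_1\int\sech^2(z-z_0)\,v^2\min(v^2,1)\,dz\le o(1)\|v\|^2 .
\]
Both terms are nonnegative. For $v\ne0$, the first term and the gap in the spectrum of $K_*$ force $v/\|v\|=\pm\psi_*+o(1)$. The second then forces $\|v\|=o(1)$. This excludes jumps of the order of the core size.

The small solutions are the stationary points of the energy
\[
{\cal E}(v)=\frac12\|v\|^2-\int dz\int_0^{v(z)}[F(x,z)-F(0,z)]\,dx .
\]
The $n$th derivative of the double integral in the directions $\zeta_1,\dots,\zeta_n$ is $\int Z\,\partial_x^{n-1}F(v,z)dz$, with $Z=\zeta_1\cdots\zeta_n$. The part due to $F_t$ equals
\[
\int\big[(Z-Z')\,\partial_x^{n-1}A-Zv'\partial_x^nA\big]dz .
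\]
For $2\le n\le5$ and $\|v\|\le1$ this is at most $C\varepsilon\prod\|\zeta_i\|$. The part due to $\tilde h$ is at most $C\|\tilde h\|_\Delta\prod\|\zeta_i\|$. These derivatives of ${\cal E}$ are thus bounded independently of $L$, and they differ by $o(1)$ from those produced by the first term of Eq.~(\ref{opt}). In particular the third derivative at $v=0$ is $o(1)$, since $\varphi''(0)=0$.

Write $v=q\psi+v_\perp$. On the complement of $\psi$ we have $1+K\ge1/2$. In a ball of fixed radius the implicit function theorem therefore determines a unique $v_\perp(q)=O(q^2)$ at which ${\cal E}$ is stationary in $v_\perp$. The reduced energy $e(q)$ has a bounded fifth derivative, and $e'(0)=0$, $e''(0)=-s$, $e'''(0)=-\beta$, $e''''(0)=\gamma+o(1)$, where
\begin{equation}
\beta=\int\psi^3\,\partial_x^2F(0,z)\,dz,\qquad\gamma=\int2\sech^2(z-z_0)\,\psi_*^4\,dz=\frac{3}{10}.
\end{equation}
The correction to $e''''(0)$ from $v_\perp$ is quadratic in the third derivative of ${\cal E}$, and so is $o(1)$. For $q=o(1)$ we obtain
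\begin{equation}
e'(q)=-sq-\frac\beta2q^2+\frac{\gamma+o(1)}{6}\,q^3,\qquad e''''(q)>0 .
\label{cusp}
\end{equation}
By Rolle's theorem $e'$ has at most three zeros, counted with multiplicity. Since $s>0$ and both $s$ and $\beta$ are $o(1)$, it has exactly three. They are the saddle $q=0$ and two nondegenerate minima $q_-<0<q_+$, with
\begin{equation}
q_+-q_-=\frac6\gamma\sqrt{\frac{\beta^2}{4}+\frac{2\gamma s}{3}}\;[1+o(1)].
\label{jump}
\end{equation}
Only the saddle has a negative determinant.

To evaluate $X$ we need the integrals of the two minimizers $v_\pm$. On a long line this requires a decay estimate. Let $\omega=e^{|z-z_0|/2}$, multiply Eq.~(\ref{veq}) by $\omega^2v$, and integrate. Write $F(v,z)-F(0,z)=v\int_0^1\partial_xF(\lambda v,z)d\lambda$ and use the bounds above with $n=2$, together with $|\varphi'|\le1$. This gives
\[
\frac34\|\omega v\|^2\le2\int\sech^2(z-z_0)\,\omega^2v^2dz+o(1)\|\omega v\|^2 ,
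\]
so that $\|\omega v\|\le C\|v\|$. The functions $v_\pm/q_\pm$ thus converge to $\psi_*$ with uniformly exponential tails, and $X=(q_+-q_-)\pi\sqrt{3/8}\,[1+o(1)]$.

For given $U$, the coefficient $\beta$ is Gaussian with variance $g\int\psi^6dz$. The ratio $\nu=\beta/(g\int\psi^6dz)^{1/2}$ is therefore a standard normal variable independent of $s$ under $P'$. For good fields the variance is asymptotic to $g\int\psi_*^6dz=9g/160=s_0\gamma$. With $\tau=s/s_0$, Eq.~(\ref{jump}) becomes
\begin{equation}
X=\pi\sqrt{\frac{3s_0}{8\gamma}}\,\sqrt{9\nu^2+24\tau}\;[1+o(1)].
\label{X}
\end{equation}

We insert Eqs.~(\ref{D}) and (\ref{X}) into Eq.~(\ref{SX}). The restriction to good fields can then be dropped by H\"older's inequality, as before, and the average over $\tau$ is given by Eq.~(\ref{tail}). The factors $e^{\pm2}$ cancel. The saddles are found to have mean number
\begin{equation}
\langle N_-\rangle=\frac{gL}{16\pi}\,e^{-8/(3g)}\,[1+o(1)]
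\label{count}
\end{equation}
and the limiting probability density $\tau e^{-\tau-\nu^2/2}/\sqrt{2\pi}$ on $\tau>0$. As a check, $2\langle N_-\rangle/L$ reproduces the growth rate $ge^{-8/(3g)}/8\pi$ obtained in Ref.~\cite{flrt} by a different method.

In the variables $t=\tau+\nu^2/2$ and $x=-\nu/\sqrt{2t}$ the density is
\begin{equation}
p(t,x)=\frac{1}{\sqrt\pi}\,t^{3/2}e^{-t}\,(1-x^2),\qquad t>0,\quad|x|<1 ,
\label{law}
\end{equation}
and $9\nu^2+24\tau=6t(4-x^2)$. Since $\int_{-1}^1(1-x^2)\sqrt{4-x^2}\,dx=3\sqrt3/2$, the mean of $\sqrt{9\nu^2+24\tau}$ is $9\sqrt{2/\pi}$. With $3s_0/8\gamma=15g/64$ we arrive at
\[
\frac{S(L)}{L}\simeq\frac12\cdot\frac{g\,e^{-8/(3g)}}{16\pi}\cdot\frac{\pi\sqrt{15g}}{8}\cdot9\sqrt{\frac2\pi}=\frac{9}{256}\sqrt{\frac{30}{\pi}}\,g^{3/2}e^{-8/(3g)} .
\]
Together with Eq.~(\ref{local}), this completes the proof of Eq.~(\ref{main}). In terms of the shear modulus,
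\begin{equation}
J_c\simeq0.1086\,\frac{c\,r_p\,c_{66}^*}{\phi_0}\Big(\frac{c_{66}}{c_{66}^*}\Big)^{-5/4}\exp\Big[-\frac83\Big(\frac{c_{66}}{c_{66}^*}\Big)^{3/2}\Big].
\label{Jc}
\end{equation}
The power $3/2$ proposed by LMV is confirmed. The exponent is set by fluctuations of the curvature of the potential, through $R_4$. The dominant segments exceed the Labusch threshold only by a relative amount of order $g$, and they jump by a distance of order $\sqrt g\,r_p$.

We turn to the barriers, which govern the resistivity below $J_c$. The variables in Eq.~(\ref{law}) have a simple meaning. The most negative curvature of $e(q)$ is $-s_0t$. If $q$ is shifted and rescaled so that the inflection points of $e$ lie at $\pm1$, the saddle lies at $x$ and the two wells at $(-x\pm\sqrt{12-3x^2})/2$. Put $|x|=2\sin\theta$, with $0\le\theta<\pi/6$. Integrating Eq.~(\ref{cusp}) from the saddle to the nearer well gives the smaller of the two barriers, with relative error $o(1)$, as
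\begin{equation}
E_*\,t^2\,b(\theta),\qquad b(\theta)=\frac{16}{\sqrt3}\sin^3\Big(\frac\pi6-\theta\Big)\cos\Big(\frac\pi6-\theta\Big).
\end{equation}
Here $b(0)=1$ and $E_*=3s_0^2/2\gamma$. In physical units,
\begin{equation}
E_*=\frac{45}{256}\,g^2\,r_p^2\sqrt{\tilde\epsilon_1c_{66}}\;\propto\;c_{66}^{-5/2}.
\end{equation}
With Eq.~(\ref{law}) this determines the barrier distribution, whose tail is $\exp(-\sqrt{E/E_*})$ up to a power of $E$. LMV estimated a simple exponential distribution, on a scale larger than $E_*$ by a factor of order $1/g$. The difference arises because only the excess of a fluctuation over the bistability threshold creates a barrier, and the barrier is quadratic in that excess.

For a line with $gL$ fixed, let $f_L(E)$ be the part of $\frac{1}{2L}\langle\int(u_+-u_-)dz\rangle$ due to samples with two wells whose barriers both exceed $E$. The calculation above applies with the corresponding indicator inserted in $X$. The weight $p(t,x)\sqrt{t(4-x^2)}\,dt\,dx$ is proportional to $t^2e^{-t}\cos\theta\cos3\theta\,dt\,d\theta$. Integrating over $t$, we find that $f_L(YE_*)/f_L\to\Psi(Y)$ as $g\to0$, where
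\begin{equation}
\Psi(Y)=\frac{16}{3\sqrt3}\int_0^{\pi/6}d\theta\,\cos\theta\cos3\theta\,\Big(1+t_Y+\frac{t_Y^2}{2}\Big)e^{-t_Y},\qquad t_Y=\sqrt{\frac{Y}{b(\theta)}} .
\label{Psi}
\end{equation}
This function contains no parameter of the disorder. Expansion near $\theta=\pi/6$ and near $\theta=0$ gives, respectively,
\[
1-\Psi\simeq2\Gamma(5/3)\Big(\frac{\sqrt3\,Y}{16}\Big)^{2/3}\quad(Y\to0),\qquad\Psi\simeq\frac23\sqrt Y\,e^{-\sqrt Y}\quad(Y\to\infty).
\]

To convert Eq.~(\ref{Psi}) into a creep law we make the usual Arrhenius assumption \cite{ak,creep}, which we do not derive from the dynamics. At a temperature $T\ll E_*$ and after a time $t_{\rm obs}$, a segment retains its hysteresis only if both barriers exceed $E_p=T\ln(t_{\rm obs}/t_0)$, where $t_0$ is an attempt time. The creep barrier at current $J$ is then the solution of $\Psi(E_p/E_*)=J/J_c$. Its limiting forms are
\begin{equation}
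E_p\simeq3.8\,E_*\,(1-J/J_c)^{3/2}\quad(J\to J_c),\qquad E_p\simeq E_*\ln^2(J_c/J)\quad(J\ll J_c).
\end{equation}
The first has the exponent familiar from strong pinning. The second contrasts with the saturating barrier of identical strong pins \cite{creep}, because here ever rarer and deeper segments take over as $J$ decreases. The limit $g\to0$ is taken at fixed $J/J_c$, so this form does not describe currents that are exponentially small in $1/g$ relative to $J_c$.

These results describe the rising side of the peak, $c_{66}\gg c_{66}^*$, within the model (\ref{model}). They assume a harmonic cage, motion along the twin, and pins dense enough for Gaussian statistics to apply to the optimal segment. The current averaged over a sample is smaller than Eq.~(\ref{Jc}) by the fraction of vortices that lie on twins. As $c_{66}$ falls toward $c_{66}^*$ the bistable segments begin to overlap, and the maximum of $J_c$ may be set by the plastic flow discussed in Ref.~\cite{lmv}. That regime lies outside the present calculation.

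\end{document}
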